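\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\qedsymbol}{$\blacksquare$}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rank}{rank}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{A short proof of the structure theorem for Gorenstein algebras in codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of M. Grassi and C. B\"ohning, a Gorenstein algebra of codimension 2 has a symmetric minimal free resolution. Conversely, a module with such a resolution is a Gorenstein algebra as soon as a certain ideal of minors has depth at least 4.

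We give a short, self-contained proof of this theorem. It includes the description of the algebra as the endomorphism ring of its conductor, the graded versions, and the refinement to resolutions of Koszul module type. The base ring need not be Cohen-Macaulay, and 2 need not be invertible.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction and summary of results}

The canonical ring of a regular canonical surface in $\mathbb{P}^4$ is a finite algebra $R$ over the coordinate ring $A$ of $\mathbb{P}^4$. It has a free resolution of length 2, and it is isomorphic, up to twist, to $\Ext^2_A(R,A)$. To construct such surfaces from matrices one has to answer two algebraic questions. What does the duality say about the resolution? And when is the cokernel of a given matrix a ring?

In codimension 1 the answers go back to F. Catanese [Cat]; see S. Kleiman and B. Ulrich [K-U] for a treatment over Noetherian local rings. In codimension 2, where the problem is associated with the name of L. Szpiro, M. Grassi [Gra] constructed symmetric resolutions over Cohen-Macaulay local domains containing $1/2$. C. B\"ohning [B\"o] removed the restriction to domains and found a depth condition that forces a module to be a ring. The outcome is the structure theorem [B\"o, thms.~1.1 and 2.4]. Later I. Stenger [Ste] treated Gorenstein algebras of odd codimension which are birational to the image of a regular base ring. She adapted the multiplication on resolutions introduced by D. Buchsbaum and D. Eisenbud [B-E].

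This article reproves all the theorems of [B\"o], under weaker hypotheses and with the same numbering.

Section 1 deals with the ring structure. The proof in [B\"o] extends a sheaf of rings across a closed subset by local cohomology, and then identifies the result through a bidual. Here both steps come from one statement: a linear map to $R$ from a sufficiently large submodule of $R$ extends uniquely to $R$. Applied to the submodule generated by the prospective identity element $e$, this gives the multiplication. Applied to the conductor, it gives the rest. The idea of recognizing an algebra by extending maps $Ae\to R$ is taken from D. Eisenbud and B. Ulrich [E-U].

Section 2 deals with the symmetry. In [Gra] and [B\"o] one lifts the isomorphism $R\cong\Ext^2_A(R,A)$ to the resolution, proves that it is skew by making biduality explicit modulo a regular sequence, and then averages the lift with its transpose. We write down a lift which is alternating from the start, so there is no sign to determine and no division by 2. The underlying idea, a product followed by a linear form, is that of [B-E] and [Ste]; compare also [K-U, thm.~2.3]. For a resolution of length 2 the product in the middle is given by the single formula (\ref{bracket}), and the symmetric square of the complex is not needed. Moreover the lift induces the given isomorphism by the very definition of the $R$-module structure on $\Ext$. This avoids the birationality hypothesis which [Ste] uses at the corresponding step, and which is not available in theorem 2.4.

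Section 3 gives the refinement to resolutions of Koszul module type. A few lines of linear algebra replace the computations with minors and Pl\"ucker relations in [B\"o].

Base rings are Noetherian, and rings other than endomorphism rings are commutative with 1. For an ideal $I\subset A$, we write $\depth I$ for the length of a maximal $A$-regular sequence in $I$; the unit ideal has depth $\infty$. No result of the papers above is used. Apart from elementary homological algebra we need three textbook facts.
\begin{itemize}
\item[(a)] For a finite $A$-module $M$ one has $\depth\Ann_A M=\inf\{i:\Ext^i_A(M,A)\neq0\}$ (Rees; [B-He, \S1.2]).
\item[(b)] The minors of order $m$ of a matrix with $m$ rows annihilate its cokernel ([Ei, prop.~20.7]).
\item[(c)] In the local case and in the positively graded case, a chain map between minimal free resolutions of finite modules which lifts an isomorphism is an isomorphism (Nakayama's lemma; cf.~[Ei, \S20.1]).
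\end{itemize}

\section{Where the multiplication comes from}

Neither duality nor a local base ring plays a role in this section.

\begin{theorem}\label{ring}
Let $A$ be a Noetherian ring and let
\[
\begin{CD}
0 @>>> F_2 @>{\psi}>> F_1 @>{\varphi}>> F_0 @>p>> R @>>> 0
\end{CD}
\]
be an exact sequence of $A$-modules, with the $F_i$ finite free and $F_0=A^n$, $n\ge1$. Let $e\in R$ be the image of the first basis vector. Let $\varphi'$ be obtained from $\varphi$ by deleting the first row, and let $I'$ be the ideal of minors of order $n-1$ of $\varphi'$. Assume
\[
\depth I'\ge4 .
\]
Then $R$ has a unique structure of commutative $A$-algebra with identity $e$. If $A_Y:=A/\Ann_A R$ and $C:=\Hom_{A_Y}(R,A_Y)$ is the conductor, then the action of $R$ on $C$ gives an isomorphism of $A$-algebras
\[
R\cong\Hom_{A_Y}(C,C).
\]
\end{theorem}

\begin{remark}
In [B\"o] it is assumed in addition that $A$ is Cohen-Macaulay and local, that the resolution is minimal, and that $\depth\Ann_A R=2$. The proof below also works for resolutions of any length $c$, provided $\depth I'\ge c+2$. For $c=3$ compare the criterion of Stenger quoted in [S-S, \S2].
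\end{remark}

\begin{proof}
Everything follows from this extension property:
\begin{itemize}
\item[$(\ast)$] \emph{If $N\subset R$ is a submodule containing $I'R$, then every $A$-linear map $N\to R$ extends uniquely to an endomorphism of $R$.}
\end{itemize}
Indeed, $I'$ annihilates $Q:=R/N$, so $\Ext^i_A(Q,F_j)=0$ for $i\le3$ and all $j$, by (a). The sequence $0\to F_2\to F_1\to\varphi F_1\to0$ gives $\Ext^i_A(Q,\varphi F_1)=0$ for $i\le2$. The sequence $0\to\varphi F_1\to F_0\to R\to0$ then gives $\Ext^i_A(Q,R)=0$ for $i\le1$. Hence the restriction $\Hom_A(R,R)\to\Hom_A(N,R)$ is bijective.

\medskip
\emph{The multiplication.} Since $\varphi'$ presents $R/Ae$, we have $I'R\subset Ae$ by (b), and $(\ast)$ applies to $N=Ae$. Thus an endomorphism of $R$ is determined by its value at $e$. In particular $ae=0$ implies $aR=0$ for $a\in A$, so $Ae\cong A_Y$. For each $r\in R$ the map $ae\mapsto ar$ is therefore well defined, and it extends to a unique endomorphism $m_r$ of $R$. In other words,
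\[
\Hom_A(R,R)\longrightarrow R,\qquad h\mapsto h(e)
\]
is an isomorphism of $A$-modules, with inverse $r\mapsto m_r$. It carries composition to an associative $A$-bilinear product $rs=m_r(s)$ with identity $e$. The endomorphisms $s\mapsto rs$ and $s\mapsto sr$ agree at $e$, so the product is commutative. It is unique, because in any $A$-algebra structure with identity $e$, multiplication by $r$ sends $e$ to $r$ and hence equals $m_r$.

\medskip
\emph{The conductor.} As $A_Y\cong Ae$, the module $C$ consists of the endomorphisms of $R$ with image in $Ae$. Evaluation at $e$ thus identifies it, as an $R$-module, with the ideal $\{c\in R: cR\subset Ae\}$. This ideal contains $I'R$. By $(\ast)$ with $N=C$, every $A$-linear map $C\to C\subset R$ is the restriction of exactly one $m_r$. Conversely every $m_r$ maps the ideal $C$ to itself. Hence $r\mapsto m_r|_C$ is an isomorphism of $R$ onto $\Hom_A(C,C)=\Hom_{A_Y}(C,C)$.
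\end{proof}

From now on $S=S_0\oplus S_1\oplus\cdots$ denotes a graded ring which is finitely generated over the field $S_0$.

\begin{theorem}[graded form of theorem \ref{ring}]\label{ringgr}
In theorem \ref{ring} take $A=S$, and let the module $R$ and its resolution be graded, with homogeneous bases. Then the algebra structure on $R\cong\Hom_{A_Y}(C,C)$ satisfies $R_iR_j\subset R_{i+j-\deg e}$. In particular $R$ is a graded $S$-algebra when degrees are normalized by $\deg e=0$.
\end{theorem}

\begin{proof}
For $r\in R_i$, the homogeneous component of $m_r$ of degree $i-\deg e$ sends $e$ to $r$. It is therefore equal to $m_r$.
\end{proof}

\section{Gorenstein algebras and the symmetry of their resolutions}

Let $(A,\m)$ be a Noetherian local ring. We write $(-)^\vee=\Hom_A(-,A)$ and identify finite free modules with their double duals. On matrices, $\vee$ is transposition.

\begin{definition}
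A finite $A$-algebra $R$ is a \emph{Gorenstein algebra of codimension $2$} if $\depth\Ann_A R=\projdim_A R=2$ and $R\cong\Ext^2_A(R,A)$ as $R$-modules.
\end{definition}

If $A$ is Cohen-Macaulay, then $\depth\Ann_A R=\dim A-\dim_A R$, and this is the definition in [B\"o].

\begin{remark}\label{action}
The action of $R$ on $\Ext^2_A(R,A)$ is the one given by functoriality. Explicitly, let $F_\bullet$ be a free resolution of $R$ of length 2, and let $q:F_2^\vee\to\Ext^2_A(R,A)$ be the natural surjection. If a chain map $\mu:F_\bullet\to F_\bullet$ lifts multiplication by $r$, then $r\,q(\lambda)=q(\lambda\circ\mu_2)$ for all $\lambda\in F_2^\vee$.
\end{remark}

\begin{definition}\label{defgr}
A finite graded $S$-algebra $R$ is a \emph{Gorenstein algebra of codimension $2$ with twist $t$} if $\depth\Ann_S R=\projdim_S R=2$ and $R\cong\Ext^2_S(R,S(t))$ as graded $R$-modules.
\end{definition}

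We can now state the structure theorem.

\begin{theorem}\label{main}
Let $A$ be a Noetherian local ring. Every Gorenstein $A$-algebra $R$ of codimension $2$ has a minimal free resolution
\begin{equation}\label{sym}
\begin{CD}
0\to (A^n)^\vee @>{\psi=\binom{-\beta^\vee}{\alpha^\vee}}>> A^n\oplus(A^n)^\vee @>{\varphi=(\alpha\ \beta)}>> A^n @>p>> R\to0 .
\end{CD}
\end{equation}
Conversely, let $R$ be an $A$-module with a minimal free resolution (\ref{sym}), $n\ge1$, and define $I'$ as in theorem \ref{ring}. If $\depth I'\ge4$, then $R$ is a Gorenstein $A$-algebra of codimension $2$.
\end{theorem}

\begin{proof}
Put
\[
J:=\begin{pmatrix}0&-1_n\\ 1_n&0\end{pmatrix},\qquad\text{so that}\quad J^{-1}=J^\vee=-J .
\]
The shape required in (\ref{sym}) is then $\psi=J\varphi^\vee$. For a minimal resolution $F_\bullet$ of $R$ of length 2, and $E:=\Ext^2_A(R,A)$, both halves of the proof use a diagram
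\begin{equation}\label{diag}
\begin{CD}
0 @>>> F_2 @>{\psi}>> F_1 @>{\varphi}>> F_0 @>p>> R @>>> 0\\
@. @VV{-f^\vee}V @VVgV @VVfV @VVuV @.\\
0 @>>> F_0^\vee @>{\varphi^\vee}>> F_1^\vee @>{\psi^\vee}>> F_2^\vee @>q>> E @>>> 0 .
\end{CD}
\end{equation}

\emph{From the algebra to the resolution.} Let $R$ be Gorenstein of codimension 2, and let $u:R\to E$ be an $R$-linear isomorphism. By (a) the lower row is exact, so it is a minimal resolution of $E$. We construct $f$ and an alternating $g$ which make (\ref{diag}) commute.

Take a basis $v_1,\dots,v_n$ of $F_0$, and choose preimages $v_i\cdot v_j=v_j\cdot v_i\in F_0$ of the products $p(v_i)p(v_j)$. For each $i$, the endomorphism $v_j\mapsto v_i\cdot v_j$ of $F_0$ lifts multiplication by $p(v_i)$, so it extends to a chain map $F_\bullet\to F_\bullet$. Taking linear combinations, we get for every $v\in F_0$ a chain map $v\cdot(-)$ which lifts multiplication by $p(v)$ and depends linearly on $v$. On $F_0$ we have $v\cdot w=w\cdot v$.

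For $x,y\in F_1$, the map $\varphi$ sends $\varphi x\cdot y-\varphi y\cdot x$ to $\varphi x\cdot\varphi y-\varphi y\cdot\varphi x=0$. Hence there is a unique $[x,y]\in F_2$ with
\begin{equation}\label{bracket}
\psi[x,y]=\varphi x\cdot y-\varphi y\cdot x .
\end{equation}
For $y=\psi z$ the right side is $\psi(\varphi x\cdot z)$. Since $\psi$ is injective, the bracket is bilinear and satisfies
\begin{equation}\label{rules}
[x,x]=0,\qquad [x,\psi z]=\varphi x\cdot z\qquad(x\in F_1,\ z\in F_2).
\end{equation}
Choose $\lambda\in F_2^\vee$ with $q(\lambda)=u(1)$, and define
\[
f(v)(z):=\lambda(v\cdot z),\qquad g(x)(y):=\lambda([x,y]).
\]
By remark \ref{action}, $qf(v)=p(v)u(1)=up(v)$. By (\ref{rules}), $g$ is alternating and $\psi^\vee g=f\varphi$. Transposing the last equation gives $g\psi=-\varphi^\vee f^\vee$. So (\ref{diag}) commutes, and $f$ and $g$ are isomorphisms by (c).

It remains to choose bases. We have $\rank F_2=\rank F_0=n$, and inverting a nonzerodivisor in $\Ann_A R$ shows that $\rank F_1=2n$. The form $\omega(x,y):=g(x)(y)$ has a symplectic basis, by the usual argument. Namely, its matrix in any basis is invertible with zero diagonal, so after rescaling there are two basis vectors $x,y$ with $\omega(x,y)=1$. Replace every other basis vector $w$ by
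\[
w-\omega(w,y)x+\omega(w,x)y ,
\]
which is orthogonal to $x$ and $y$, and repeat on the span of these new vectors. In the resulting basis $x_1,\dots,x_n,y_1,\dots,y_n$ and its dual, $g$ has matrix $J$. Finally identify $F_2$ with $F_0^\vee$ by means of $f^\vee$. The left square of (\ref{diag}) now reads $J\psi=-\varphi^\vee$, that is, $\psi=J\varphi^\vee$.

\medskip
\emph{From the resolution to the algebra.} If $\psi=J\varphi^\vee$, then the two left squares of (\ref{diag}) commute with $f=\mathrm{id}$ and $g=J$. Thus $F_\bullet$ is isomorphic to its dual. It follows that $\Ext^i_A(R,A)=0$ for $i<2$, and that there is an $A$-linear isomorphism $u:R\to E$. By minimality $R\ne0$ and $\projdim_A R=2$, and by (a) $\depth\Ann_A R=2$.

Theorem \ref{ring} makes $R$ an $A$-algebra with identity $e$. The endomorphism $r\mapsto u^{-1}(r\,u(e))$ of $R$ fixes $e$, so it is the identity by $(\ast)$. Hence $u(r)=r\,u(e)$, and $u$ is $R$-linear.
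\end{proof}

The very last step is the same as in [Ste, \S1]. The graded theorem requires only that we keep track of degrees.

\begin{theorem}[graded form of theorem \ref{main}]\label{maingr}
Fix $t\in\mathbb{Z}$ and write $(-)^\vee=\Hom_S(-,S(t))$. Every Gorenstein $S$-algebra $R$ of codimension $2$ with twist $t$ has a minimal graded free resolution
\[
\begin{CD}
0\to F^\vee @>{\binom{-\beta^\vee}{\alpha^\vee}}>> G^\vee\oplus G @>{(\alpha\ \beta)}>> F @>p>> R\to0 ,
\end{CD}
\]
where $F=\bigoplus_{j=1}^nS(-r_j)$ and $G=\bigoplus_{k=1}^nS(-s_k)$.

Conversely, let $R$ be a graded $S$-module with such a minimal resolution, $n\ge1$, and let $\depth I'\ge4$. Then $R$ is an $S$-algebra with identity $e$, one has $\depth\Ann_S R=\projdim_S R=2$, and there is an $R$-linear isomorphism $R\cong\Ext^2_S(R,S(t))$ of degree $0$. So with the normalization $r_1=\deg e=0$, it is a Gorenstein algebra of codimension $2$ with twist $t$.
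\end{theorem}

\begin{proof}
Repeat the preceding proof with the new meaning of $\vee$ and with $E=\Ext^2_S(R,S(t))$. Choose the $v_i$ homogeneous, the chain maps $v_i\cdot(-)$ homogeneous of degree $\deg v_i$, and $\lambda:F_2\to S(t)$ of degree 0. Then the bracket, $f$ and $g$ have degree 0.

Start the construction of the symplectic basis from a homogeneous basis of $F_1$. The matrix of $\omega$ is invertible, so one of its entries lies outside $S_1\oplus S_2\oplus\cdots$. Being homogeneous, this entry is a unit. The substitution for $w$ preserves degrees. We obtain a homogeneous symplectic basis with $\deg x_k+\deg y_k=-t$. If $G$ is the span of the $y_k$, the span of the $x_k$ is therefore $G^\vee$.

For the converse, the maps $f=\mathrm{id}$ and $g=J$ have degree 0, hence so has $u$. The assertion on the grading of the algebra is theorem \ref{ringgr}.
\end{proof}

Our sign for the twist is the one dictated by definition \ref{defgr}, so that $F^\vee=\bigoplus_jS(t+r_j)$. The resolution displayed in [B\"o, thm.~2.5] is written with $-t$ in this place.

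\section{Making two minors a regular sequence}

Let $(A,\m)$ again be a Noetherian local ring. The following notion is due to Grassi; we use the form given in [B\"o].

\begin{definition}
A resolution
\[
\begin{CD}
0\to A^n @>{\binom{\rho_1}{\rho_2}}>> A^{2n} @>{(\tau_1\ \tau_2)}>> A^n\to M\to0
\end{CD}
\]
is of \emph{Koszul module type} if $\det\tau_1,\det\tau_2$ is an $A$-regular sequence and, for some unit $\varepsilon$, one has $\det\rho_1=(-1)^n\varepsilon\det\tau_2$ and $\det\rho_2=\varepsilon\det\tau_1$.
\end{definition}

For a resolution (\ref{sym}) the two equations hold with $\varepsilon=1$, so only the regular sequence is at issue. As in [Gra] and [B\"o], we move a determinant out of finitely many primes, one prime at a time. The step at a single prime is a version of the classical fact that a Lagrangian subspace is transversal to some coordinate Lagrangian subspace (cf.~[Arn, \S41]).

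\begin{lemma}\label{diagonal}
Let $\alpha,\beta$ be $n\times n$ matrices over $A$ with $\alpha\beta^\vee=\beta\alpha^\vee$. Let $P$ be a finite set of primes such that $(\alpha\ \beta)$ has rank $n$ over the residue field $\kappa(\p)$ for each $\p\in P$. Then there is a diagonal matrix $D$ over $A$ such that $\det(\alpha+\beta D)$ lies in no prime of $P$.
\end{lemma}

\begin{proof}
We use induction on the size of $P$, the empty case being trivial. Let $\p$ be minimal in $P$. Replacing $\alpha$ by $\alpha+\beta D$ with $D$ diagonal preserves the hypotheses. So we may assume that $\det\alpha$ lies in none of the other primes of $P$. Choose $b\notin\p$ which lies in all those other primes.

Choose $T\subset\{1,\dots,n\}$ such that, over $\kappa(\p)$, the columns of $\alpha$ indexed by $T$ form a basis of the column space of $\alpha$. Let $D$ have diagonal entries $0$ at the places in $T$ and $b$ elsewhere. Modulo the other primes $D$ vanishes, so we need only show that $\alpha+\beta D$ is invertible over $\kappa(\p)$.

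Let $\xi$ be a row vector over $\kappa(\p)$ with $\xi(\alpha+\beta D)=0$. Then $\xi$ annihilates the columns of $\alpha$ indexed by $T$, so $\xi\alpha=0$. Hence $\xi\beta D=0$, which says that the entries of $\xi\beta$ outside $T$ vanish. Now
\[
\alpha(\xi\beta)^\vee=\beta(\xi\alpha)^\vee=0
\]
is a linear relation among the columns indexed by $T$, and so $\xi\beta=0$. Since $(\alpha\ \beta)$ has rank $n$, we get $\xi=0$.
\end{proof}

\begin{theorem}
A Gorenstein algebra $R$ of codimension $2$ over a Noetherian local ring $A$ has a minimal resolution (\ref{sym}) in which $\det\alpha,\det\beta$ is an $A$-regular sequence. This resolution is both symmetric and of Koszul module type.
\end{theorem}

\begin{proof}
Start from the resolution given by theorem \ref{main}. The equation $\varphi\psi=0$ says that $\alpha\beta^\vee=\beta\alpha^\vee$. For $D$ diagonal, let $U$ be one of the matrices
\[
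\begin{pmatrix}1_n&0\\ D&1_n\end{pmatrix},\qquad\begin{pmatrix}1_n&D\\ 0&1_n\end{pmatrix}.
\]
Then $U^{-1}J=JU^\vee$. So the base change $(\varphi,\psi)\mapsto(\varphi U,U^{-1}\psi)$ preserves the shape (\ref{sym}). It replaces $(\alpha,\beta)$ by $(\alpha+\beta D,\beta)$ or by $(\alpha,\beta+\alpha D)$, respectively.

A prime $\p$ with $\depth\p\le1$ does not contain $\Ann_A R$, so $(\alpha\ \beta)$ has rank $n$ over $\kappa(\p)$. By lemma \ref{diagonal} with $P=\Ass A$, a base change of the first kind makes $\det\alpha$ a nonzerodivisor. The primes in $\Ass(A/(\det\alpha))$ then have depth 1. Apply the lemma to them, with $\alpha$ and $\beta$ interchanged. This gives a base change of the second kind, which leaves $\alpha$ fixed and makes $\det\beta$ a nonzerodivisor on $A/(\det\alpha)$. Both determinants lie in $\m$ by minimality, so they form a regular sequence.
\end{proof}

\bigskip
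\begin{center}\bfseries References\end{center}
\small
\begin{itemize}
\item[{[Arn]}] V. I. Arnold: \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer G.T.M. 60 (1989)

\item[{[B\"o]}] C. B\"ohning: \emph{L. Szpiro's conjecture on Gorenstein algebras in codimension 2}, arXiv:math/0402370 (2004)

\item[{[B-He]}] W. Bruns, J. Herzog: \emph{Cohen-Macaulay rings}, revised ed., Cambridge University Press (1998)

\item[{[B-E]}] D. Buchsbaum, D. Eisenbud: \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), pp.~447--485

\item[{[Cat]}] F. Catanese: \emph{Commutative algebra methods and equations of regular surfaces}, Algebraic Geometry, Bucharest 1982, Springer LNM 1056 (1984), pp.~68--111

\item[{[Ei]}] D. Eisenbud: \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer G.T.M. 150 (1995)

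\item[{[E-U]}] D. Eisenbud, B. Ulrich: \emph{Modules that are finite birational algebras}, Illinois J. Math. 41 (1997), pp.~10--15

\item[{[Gra]}] M. Grassi: \emph{Koszul modules and Gorenstein algebras}, J. Algebra 180 (1996), pp.~918--953

\item[{[K-U]}] S. Kleiman, B. Ulrich: \emph{Gorenstein algebras, symmetric matrices, self-linked ideals, and symbolic powers}, arXiv:alg-geom/9509005 (1995)

\item[{[S-S]}] F.-O. Schreyer, I. Stenger: \emph{An 8-dimensional family of simply connected Godeaux surfaces}, arXiv:2009.05357 (2020)

\item[{[Ste]}] I. Stenger: \emph{A structure result for Gorenstein algebras of odd codimension}, arXiv:1910.00516 (2019)
\end{itemize}

\end{document}
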